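# A pure beam of ⁴He₃ Efimov molecules through inelastic diffraction from a running light grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Efimov state of the helium trimer has so far been obtained only as an admixture of a few percent to a beam of ground state trimers. We propose to produce it by inelastic diffraction from a running grating of light. For the full three-body Schrödinger equation, breakup included, we prove that the trimer then behaves as a two-level system up to an error $O(\varepsilon)$. Here $\varepsilon$ is the grating depth divided by twice the kinetic energy of an atom in the frame of the fringes. The bound is uniform in the wave length and holds for gratings far deeper than the excitation energy. The conversion probability can therefore be brought arbitrarily close to one, whereas no thin grating can exceed 27%. The converted molecules leave as a separate beam, and the limit which collimation sets on the energy resolution is about a thousand times smaller than for a material grating. The laser parameters given for helium are estimates.

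---

In 1970 Efimov [1] found that three particles with nearly resonant pair forces possess a series of very large and very weakly bound states. Seven years later Lim, Duffy and Damert [2] pointed to the helium trimer as a natural example. With an accurate *ab initio* potential, ⁴He₃ has a ground state $\phi_0$ at $E_0=-131.84$ mK and one excited state $\phi_1$ at $E_1=-2.65$ mK [3]. The latter is the Efimov state ⁴He₃\*. It lies only 1.03 mK below the atom-dimer threshold.

Preparing this state has proved hard. Hegerfeldt and Köhler [4] proposed to excite it, separate it and determine $E_1-E_0$ by inelastic diffraction from a material grating. The predicted signal calls for a dynamic range of five orders of magnitude, and the method was developed further in Ref. [5]. A search based on the size of the molecule gave only an upper limit on its abundance [6]. Kunitski et al. [7] finally observed it by Coulomb explosion imaging. They found at most about 4% relative to the ground state and inferred its binding energy to $\pm0.2$ mK. Excitation by photon absorption [8] and by short laser kicks [9] has also been suggested. To our knowledge no method for making a pure ⁴He₃\* beam is known, and $E_1-E_0$ has not been measured.

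No refinement of a thin grating can convert the whole beam. A thin element multiplies the three-atom wave function by a transmission function of modulus at most one [5]. At every center of mass position the excitation amplitude is then at most $\int|\phi_0\phi_1|$. With $r$ a pair distance, the Schwarz inequality and the mean values of Ref. [3] give for the excitation probability

$$
P_{\rm thin}\le\Big(\int|\phi_0\phi_1|\Big)^2\le\langle r\rangle_0\,\langle r^{-1}\rangle_1=9.53\times0.0276<0.27 .\tag{1}
$$

Here we show that a running light grating overcomes this limit and allows complete conversion. Bragg diffraction of atoms by light is well established [10]. Closest to our mechanism is the work of Raithel and coworkers [11], who drove Rydberg transitions with a modulated lattice and suggested an extension to molecules. Resonant driving of a Schrödinger operator with a continuum has been treated rigorously for weak fields [12]. The difficulty for ⁴He₃ is that the field cannot be weak. Only the variation of the light shift across the molecule acts on its internal state, so a pulse short enough for a beam needs a grating deeper than $E_1-E_0$. Moreover, the same grating couples $\phi_1$ resonantly to the breakup continuum. Our result controls both effects.

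Let $h$ be the internal Hamiltonian of three bosons of mass $m$. The pair potential $U$ is twice continuously differentiable, with $|\partial^\beta U|\le{\rm const}\,(1+r)^{-2-|\beta|}$ for $|\beta|\le2$. (The repulsive core may be cut off at any finite height.) We use that $E_0$ and $E_1$ are simple isolated eigenvalues, that $E_0$ is the lowest, and that $2E_1-E_0>0$.

Two plane light waves of wave length $\lambda$ counterpropagate along the $x$ axis, at right angles to the molecular beam. In the rest frame of an incident trimer their frequencies differ by $\omega$. Apart from a spatially uniform term, each atom experiences the potential

$$
V(x,t)=V_0\,{\rm Re}\big[f e^{i\theta}\big],\qquad \theta=qx-\omega t,\qquad q=4\pi/\lambda .\tag{2}
$$

Here $f$ is the pulse envelope and $V_0=4\pi\alpha I/c$, with $\alpha=0.205$ Å$^3$ the atomic polarizability and $I$ the peak intensity of each wave. The fringes run with the speed $u=\omega/q$.

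The selectivity comes from the balance of momentum and energy. In the $n$-th diffraction order the molecule has gained the momentum $n\hbar q$ and the energy $n\hbar\omega$, so that its internal energy should be

$$
e_n=E_0+n\hbar\omega-n^2\hbar^2q^2/6m .\tag{3}
$$

We tune the first order to the Efimov state, $e_1=E_1$:

$$
\hbar\omega=E_1-E_0+\hbar^2q^2/6m .\tag{4}
$$

For helium $\omega/2\pi\approx2.69$ GHz. Then $e_{-1}$ lies below the spectrum of $h$, while $e_2=2E_1-E_0-\hbar^2q^2/3m$ lies in the continuum. We restrict $q$ to $0<q\le q_0$, with $q_0$ fixed so that $e_2>0$. This admits every $\lambda\ge10$ nm.

Let $X$ be the $x$ coordinate of the center of mass and $\xi_l=x_l-X$. The transverse center of mass motion is free and is dropped. Wave functions have the period $2\pi/q$ in $X$, and norms are averaged over a period. Without light the Hamiltonian is $H_0=P_X^2/6m+h$. The two resonant states are

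$$
\Psi_0=\phi_0,\qquad \Psi_1=e^{iqX}\phi_1 .
$$

We define

$$
\varepsilon=\frac{V_0}{mu^2},\qquad \eta=\frac{m\omega}{\hbar q^2}F(q),\qquad F(q)=\Big\langle\phi_1,\sum_{l=1}^3e^{iq\xi_l}\phi_0\Big\rangle ,\tag{5}
$$

and choose the phase of $\phi_1$ so that $\eta\ge0$. The envelope $f$ is a smooth complex function of the slow time $s=\varepsilon\omega t$, with support inside $(0,s_*)$. The pulse ends at $T=s_*/\varepsilon\omega$. A detuning or Doppler shift $\delta\,\varepsilon\omega$ is included as a factor $e^{-i\delta s}$ in $f$. Let $M$ be the $2\times2$ matrix which propagates

$$
i\,\frac{da}{ds}=\frac\eta2\,f^*b,\qquad i\,\frac{db}{ds}=\frac\eta2\,fa\tag{6}
$$

from $0$ to $s_*$. Let $A_{jk}$ be the exact three-body amplitude for $\Psi_k\to\Psi_j$ in the interaction picture of $H_0$.

Our main result is the following. *For every positive integer $K$ there is a constant $C$ such that, whenever $q\le q_0$ and $0<V_0\le\varepsilon^{-K}\hbar\omega$,*

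$$
\big|A_{jk}-e^{i\Theta}M_{jk}\big|\le C\varepsilon,\qquad j,k=0,1,\tag{7}
$$

*with a common real phase $\Theta$. The constant depends only on $K$, $h$, $q_0$, $s_*$ and bounds on finitely many derivatives of $f$.*

In particular, if $\eta\neq0$, a real envelope with $\eta\int f\,ds=\pi$ has $|M_{10}|=1$. An incident ground state trimer then leaves as an Efimov trimer in the first diffraction order with probability

$$
P\ge1-2C\varepsilon .\tag{8}
$$

Elastic diffraction and breakup together account for at most $2C\varepsilon$.

The result has a simple mechanical interpretation. The fringes pass too quickly to trap an atom and merely shake it with the amplitude $\varepsilon/q$. All three atoms are shaken almost equally, so the molecule feels only a periodic strain of relative size $\varepsilon$. To prove Eq. (7) we pass to coordinates which follow this motion, an idea known from the theory of ultrasound in metals and from Lagrangian formulations of many-body theory [13].

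We set $\hbar=m=1$ and may take $\varepsilon$ small. All estimates below are uniform in $q$ and in $0\le t\le T$, and $C$ may change from line to line. The condition on $V_0$ implies $q^{-2}=O(\varepsilon^{-K-1})$.

First we remove the light potential. Consider the following equations for $2\pi$-periodic functions $G(\theta,s)$ and $\Lambda(\theta,s)$, where subscripts $\theta$ and $s$ denote derivatives:

$$
\begin{aligned}
G_\theta&=\varepsilon\,{\rm Re}[fe^{i\theta}]+\varepsilon G_s+\tfrac12G_\theta^2-\mu_1(s),\\
\Lambda_\theta&=G_\theta+\varepsilon\Lambda_s+G_\theta\Lambda_\theta-\mu_2(s).
\end{aligned}\tag{9}
$$

They have formal power series solutions which begin at order $\varepsilon$. Indeed, at each order the right-hand side of the first equation involves only lower coefficients of $G$. One chooses $\mu_1$ to cancel its mean over $\theta$ and takes the antiderivative with zero mean. The second equation is then solved in the same way.

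All coefficients are trigonometric polynomials in $\theta$ and vanish outside the support of $f$. Furthermore $\mu_{1,2}=O(\varepsilon^2)$ and $\Lambda_\theta=\varepsilon\,{\rm Re}[fe^{i\theta}]+O(\varepsilon^2)$. We truncate the series after the order $K+2$ and put

$$
S=\frac{\omega}{q^2}\Big(G-\omega\!\int_0^t\!\mu_1\,dt'\Big),\qquad
y=x+\frac1q\Big(\Lambda-\omega\!\int_0^t\!\mu_2\,dt'\Big).\tag{10}
$$

Since $V_0=\varepsilon\omega^2/q^2$, Eqs. (9) say that

$$
\begin{aligned}
\rho_1&\equiv\partial_tS+\tfrac12(\partial_xS)^2+V=O(\varepsilon^{K+3}/q^2),\\
\rho_2&\equiv\partial_ty+\partial_xS\,\partial_xy=O(\varepsilon^{K+3}/q).
\end{aligned}\tag{11}
$$

Both are $O(\varepsilon^2)$, and so are their spatial derivatives. Because $T=O(1/\varepsilon)$ one has $q(y-x)=O(\varepsilon)$. Hence

$$
\gamma\equiv\partial_xy=1+\varepsilon\,{\rm Re}\big[fe^{i(qy-\omega t)}\big]+O(\varepsilon^2),\tag{12}
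$$

where the remainder may be differentiated with respect to $y$. In particular $x\mapsto y$ is smoothly invertible.

The substitution

$$
\psi=\tilde\psi(y_1,y_2,y_3;t)\prod_{l=1}^3e^{iS(x_l,t)}\gamma(x_l,t)^{1/2},\tag{13}
$$

with the transverse coordinates unchanged, is unitary. At $t=0$ it is the identity. At $t=T$ it is a constant phase $e^{i\Theta}$ times a translation by $O(\varepsilon/q)$, which changes the phase of $\Psi_1$ by $O(\varepsilon)$ and leaves $\Psi_0$ alone. It therefore suffices to prove Eq. (7) for $\tilde\psi$, with $\Theta=0$.

With $p_l=-i\partial/\partial y_l$, the chain rule gives exactly $i\partial_t\tilde\psi=\tilde H\tilde\psi$, where

$$
\begin{aligned}
\tilde H={}&\sum_l\Big[\tfrac12\big(\gamma^{1/2}p_l\gamma^{1/2}\big)^2+\tfrac12\mathbf p_{\perp l}^2+\rho_1+\tfrac12\{\rho_2,p_l\}\Big]\\
&+\sum_{l<l'}U\Big(\int_{y_{l'}}^{y_l}\frac{dy}{\gamma},\ \mathbf r_{\perp l}-\mathbf r_{\perp l'}\Big).
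\end{aligned}\tag{14}
$$

In the $l$-th term $\gamma$ and $\rho_{1,2}$ are taken at $y_l$. The large potential $V$ has disappeared. Inserting Eq. (12) we obtain

$$
\tilde H=H_0+\varepsilon W(t)+Q(t),\qquad W=\tfrac12\big(fe^{-i\omega t}B+{\rm h.c.}\big),\tag{15}
$$

with $H_0$ now written in the new coordinates and

$$
\begin{aligned}
B&=\tfrac14\sum_l\{p_l,\{e^{iqy_l},p_l\}\}+\frac iq\sum_{l<l'}\big(e^{iqy_l}-e^{iqy_{l'}}\big)\,\partial_xU(\mathbf r_l-\mathbf r_{l'})\\
&=q^{-2}\Big[H_0,\Big[H_0,\sum_le^{iqy_l}\Big]\Big].
\end{aligned}\tag{16}
$$

The second form follows from $[H_0,e^{iqy_l}]=\frac q2\{e^{iqy_l},p_l\}$. It shows that $\langle\Psi_1,B\Psi_0\rangle=\omega^2F/q^2=\omega\eta$.

The first form shows that $B$ is a second order differential operator with uniformly bounded coefficients, because $|e^{iqy}-e^{iqy'}|\le q|y-y'|$ and $r|\nabla U|$ is bounded. Likewise the coefficients of the remainder $Q$ are $O(\varepsilon^2)$, by Eq. (11) and because $r^2$ times the second derivatives of $U$ is bounded. The norm $\|\chi\|_*=\|\chi\|+\|H_0\chi\|$ controls two derivatives, so that

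$$
\|B\chi\|+\|B^\dagger\chi\|\le C\|\chi\|_*,\qquad\|Q\chi\|\le C\varepsilon^2\|\chi\|_* .\tag{17}
$$

In particular $\eta$ is bounded uniformly in $q$.

Secondly we construct approximate solutions. Put $\mathcal E_n=E_0+n\omega$. For any normalized solution $(a,b)$ of Eq. (6) let

$$
\Phi=ae^{-i\mathcal E_0t}\Psi_0+be^{-i\mathcal E_1t}\Psi_1 .
$$

Then

$$
(i\partial_t-H_0-\varepsilon W)\Phi=-\varepsilon Z,\qquad Z=\tfrac12\sum_{n=-1}^2c_n(s)\,e^{-i\mathcal E_nt}z_n ,\tag{18}
$$

where $(c_{-1},c_0,c_1,c_2)=(f^*a,f^*b,fa,fb)$ and

$$
z_{-1}=B^\dagger\Psi_0,\quad z_0=B^\dagger\Psi_1-\omega\eta\Psi_0,\quad z_1=B\Psi_0-\omega\eta\Psi_1,\quad z_2=B\Psi_1 .
$$

The vector $z_n$ belongs to the $n$-th diffraction order, in which $H_0-\mathcal E_n=h-e_n$. By construction $z_0\perp\Psi_0$ and $z_1\perp\Psi_1$. For $n\ne2$ the spectral support of $z_n$ with respect to $h$ therefore keeps a fixed distance from $e_n$.

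For the breakup channel $n=2$ we use three known facts about potentials of our class [14]. Let $R=(\sum_l|\mathbf r_l-\mathbf r_{\rm cm}|^2)^{1/2}$ be the hyperradius.

- The operator $h$ has no positive eigenvalues or thresholds.
- The operator $(1+R)^{-1}(h-E-i\kappa)^{-1}(1+R)^{-1}$ is bounded uniformly for $\kappa>0$ and $E$ in any compact set of positive energies.
- The function $\phi_1$ and its first two derivatives are square integrable with an exponential weight.

By the last fact and Eq. (16), $\|(1+R)z_2\|\le C$. Hence there is a fixed $\Delta>0$ such that

$$
\big|\langle z_2,(h-E-i\kappa)^{-1}z_2\rangle\big|\le C\qquad\text{for }|E-e_2|\le\Delta,\ \kappa>0 .\tag{19}
$$

We now correct $\Phi$ by

$$
\chi(t)=-i\varepsilon\int_{t_0}^te^{-iH_0(t-t')}Z(t')\,dt'=\sum_{n=-1}^2\chi_n(t),\tag{20}
$$

where $t_0$ is $0$ or $T$ and $\chi_n$ is the part in the $n$-th order. Note that $\chi$ is orthogonal to $\Psi_0$ and $\Psi_1$. A direct estimate and one integration by parts give, for real $w$,

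$$
\Big|\int_{t_0}^tc_n(\varepsilon\omega t')e^{iwt'}dt'\Big|\le C\,(w^2+\varepsilon^2)^{-1/2}.
$$

The spectral theorem then yields

$$
\|\chi_n\|_*^2\le C\varepsilon^2\Big(\|z_n\|^2+\Big\langle z_n,\frac1{(h-e_n)^2+\varepsilon^2}\,z_n\Big\rangle\Big).\tag{21}
$$

For $n\neq2$ the bracket is bounded. For $n=2$ its last term equals $\varepsilon^{-1}{\rm Im}\langle z_2,(h-e_2-i\varepsilon)^{-1}z_2\rangle$, which is $O(1/\varepsilon)$ by Eq. (19). Thus $\|\chi_n\|_*=O(\varepsilon)$ for $n\ne2$, and $\|\chi_2\|_*=O(\varepsilon^{1/2})$.

Since $(i\partial_t-H_0)\chi=\varepsilon Z$, the defect of the corrected function is

$$
D\equiv(i\partial_t-\tilde H)(\Phi+\chi)=-\varepsilon W\chi-Q(\Phi+\chi),\qquad\|D\|=O(\varepsilon^{3/2}).\tag{22}
$$

Take $t_0=0$ and $\Phi(0)=\tilde\psi(0)=\Psi_k$. Because the exact evolution is unitary,

$$
\|\tilde\psi(t)-\Phi(t)\|\le\|\chi(t)\|+\int_0^T\|D\|\,dt'=O(\varepsilon^{1/2}).\tag{23}
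$$

This already shows that $1-P=O(\varepsilon)$ for the pulse of Eq. (8).

Thirdly we sharpen the estimate for the amplitudes. Let primes denote the same construction run backwards, with $t_0=T$ and $\Phi'(T)=e^{-iH_0T}\Psi_j$. Then

$$
\partial_t\langle\Phi'+\chi',\tilde\psi\rangle=i\langle D',\tilde\psi\rangle .
$$

The scalar product on the left equals $M_{jk}$ at $t=0$ and the exact amplitude for $\tilde\psi$ at $t=T$. By Eqs. (22) and (23), replacing $\tilde\psi$ by $\Phi$ on the right changes the time integral by $O(\varepsilon)$. The term with $Q$ also contributes $O(\varepsilon)$. Finally, $W\Phi-Z$ lies in the span of $\Psi_0$ and $\Psi_1$ and is thus orthogonal to $\chi'$. The two amplitudes therefore differ by

$$
-i\varepsilon\int_0^T\langle\chi',Z\rangle\,dt+O(\varepsilon).\tag{24}
$$

The orders $n\ne2$ contribute $O(\varepsilon^2T)=O(\varepsilon)$. For $n=2$ introduce the smooth, compactly supported function

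$$
\Gamma(\sigma)=\int c_2'(s+\sigma)^*c_2(s)\,ds=e^{-\sigma}\int\hat\Gamma(\nu)e^{i\nu\sigma}d\nu ,
$$

where $\hat\Gamma$, the Fourier transform of $e^\sigma\Gamma$, decreases rapidly. The contribution of this order is

$$
-\frac{\varepsilon}{4\omega}\int_0^\infty\!\Gamma(\varepsilon\omega\tau)\,\langle z_2,e^{-i(h-e_2)\tau}z_2\rangle\,d\tau
=\frac{i\varepsilon}{4\omega}\int\hat\Gamma(\nu)\Big\langle z_2,\frac1{h-e_2-\varepsilon\omega(\nu+i)}\,z_2\Big\rangle d\nu .\tag{25}
$$

For $\varepsilon\omega|\nu|\le\Delta$ the last matrix element is bounded, by Eq. (19). For the remaining $\nu$ it is $O(1/\varepsilon)$, and there the integral of $|\hat\Gamma|$ is $O(\varepsilon)$. Hence expression (25) is $O(\varepsilon)$, and Eq. (7) is proved.

Eq. (7) also makes the grating a spectrometer. For a real envelope the map $(a,b)\to(a^*,-b^*)$ shows that $|M_{10}|^2$ is even in the detuning $\delta$. The midpoint between two symmetric flanks of nonzero slope therefore gives the frequency (4) with a systematic error $O(\varepsilon^2\omega)$, while the line width is of order $\varepsilon\omega$.

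The width can be reduced with two separated pulses, as in Ramsey's method [15]. By Eq. (7) and unitarity, each pulse and its inverse carry only a norm $O(\varepsilon^{1/2})$ out of the span of $\Psi_0$ and $\Psi_1$. An amplitude for leaving this span and returning contains two such factors. The two-level description thus remains correct to $O(\varepsilon)$, however long the dark time.

It remains to discuss the coupling $\eta$ for helium. When one atom is far away, each $\phi_j$ has the standard asymptotic form of a dimer times a decaying spherical wave. Both asymptotic normalization coefficients have been computed and are nonzero [3]. Given this form, the spherically symmetric one-atom transition density does not vanish identically. Its Fourier transform $F(q)$ is analytic, so $\eta\ne0$ for all but finitely many $q\le q_0$.

For the size of $\eta$ we have only an estimate. As $q\to0$, the commutator $[h,R^2]=-(2\hbar^2/m)\mathcal D$ with $\mathcal D=R\partial_R+3$ gives

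$$
\eta=\frac{m\omega}{6\hbar}\,|\langle\phi_1,R^2\phi_0\rangle|=\tfrac13|\langle\phi_1,\mathcal D\phi_0\rangle| ,
$$

where $\mathcal D$ generates dilations (cf. Ref. [16]). For zero range and infinite scattering length the hyperradial functions are $R^{1/2}K_{is_0}(\kappa R)$, with $s_0=1.006$. The normalized overlap of such a function with its dilation by $e^\ell$ is $\sin(s_0\ell)/(s_0\sinh\ell)$. The derivative at $\ell=\pi/s_0$ gives, for neighboring Efimov states,

$$
\eta=\frac1{3\sinh(\pi/s_0)}=\frac{2\sqrt{E_0E_1}}{3(E_1-E_0)} .\tag{26}
$$

The value in this limit is 0.029. Inserting the helium energies in the last form, which is an extrapolation, gives 0.10 if they are counted from the three-atom threshold and 0.06 if counted from the atom-dimer threshold.

To illustrate the requirements we take $\eta=0.1$, $\lambda=266$ nm and $\varepsilon=0.01$. Then $u=358$ m/s and $V_0=0.62$ K, which is $4.8\,\hbar\omega$ and 600 times the distance of the Efimov state from threshold. The intensity is $10^{11}$ W/cm². The Rabi frequency $\eta\varepsilon\omega/2\pi=2.7$ MHz is well below the 22 MHz which separate the line from the breakup threshold. A $\pi$ pulse has an effective duration of 0.19 μs and a fluence of $2\times10^4$ J/cm², i.e. about 0.4 J per wave on a spot of 20 μm by 100 μm. The fluence scales as $\lambda^2/\eta$. At the beam velocity $v=250$ m/s used in Ref. [4], the Efimov trimers are deflected by $\hbar q/3mv=1.0$ mrad.

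An angular spread $\delta\varphi=0.1$ mrad of the beam causes a Doppler width $\hbar qv\,\delta\varphi$ of 9 μK, which Ramsey pulses a few microseconds apart would reach. In the method of Ref. [4] the same spread corresponds to $3mv^2\cot\varphi'\,\delta\varphi=16$ mK at the angle of incidence $\varphi'=30^\circ$. This is 1700 times larger. For comparison, quantum electrodynamics contributes 0.42 mK to $E_1-E_0$ [3].

These numbers are not part of the proof. We have not evaluated $C$, so Eq. (8) does not certify a particular loss at $\varepsilon=0.01$. The potential (2) also leaves out two effects which the design of an experiment must include. A finite focus exerts dipole forces on the center of mass. The polarizability of a close pair is not exactly additive [8], which modifies $\eta$ and adds a light shift linear in the intensity.

The derivation uses little that is specific to ⁴He₃. With $3m$ replaced by the total mass, it applies to the ground state and any simple isolated excited level of a cluster of identical bosonic atoms with pair potentials of the same class. One needs only that $e_2$ stays away from eigenvalues and thresholds. Since $f$ is arbitrary, chirped and composite pulses are covered as well, and they make the conversion insensitive to the precise value of $\eta$. Running light gratings may thus give coherent access to levels of weakly bound clusters which have no dipole transitions.

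---

[1] V. Efimov, Phys. Lett. **33B**, 563 (1970).

[2] T. K. Lim, K. Duffy, and W. C. Damert, Phys. Rev. Lett. **38**, 341 (1977).

[3] E. Hiyama and M. Kamimura, arXiv:1203.3130, Tables I and III, with the potential of M. Przybytek et al., Phys. Rev. Lett. **104**, 183003 (2010). The mean values in Eq. (1) are in Å and Å⁻¹. The asymptotic normalization coefficients are 0.592 and 0.178 Å$^{-1/2}$.

[4] G. C. Hegerfeldt and T. Köhler, Phys. Rev. Lett. **84**, 3215 (2000); quant-ph/0002054.

[5] M. Stoll and T. Köhler, quant-ph/0211076; M. Stoll, T. Köhler, and G. C. Hegerfeldt, quant-ph/0301069.

[6] G. C. Hegerfeldt and M. Stoll, quant-ph/0410223; R. Brühl et al., Phys. Rev. Lett. **95**, 063002 (2005).

[7] M. Kunitski et al., Science **348**, 551 (2015).

[8] E. Nielsen, D. V. Fedorov, and A. S. Jensen, physics/9810040.

[9] M. Kunitski et al., Nature Phys. **17**, 174 (2021); see also Q. Guan, J. Kruse, M. Kunitski, R. Dörner, and D. Blume, arXiv:2502.04031.

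[10] P. J. Martin, B. G. Oldaker, A. H. Miklich, and D. E. Pritchard, Phys. Rev. Lett. **60**, 515 (1988); M. Kozuma et al., Phys. Rev. Lett. **82**, 871 (1999).

[11] K. R. Moore, S. E. Anderson, and G. Raithel, arXiv:1409.4087; R. Cardman and G. Raithel, arXiv:2210.01874.

[12] K. Yajima, Commun. Math. Phys. **87**, 331 (1982).

[13] T. Tsuneto, Phys. Rev. **121**, 402 (1961); I. V. Tokatly, Phys. Rev. B **71**, 165104 (2005).

[14] In the order stated: R. Froese and I. Herbst, Commun. Math. Phys. **87**, 429 (1982); P. Perry, I. M. Sigal, and B. Simon, Ann. Math. **114**, 519 (1981); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973). The decay of the derivatives follows from that of $\phi_1$ through the eigenvalue equation, since $U$ is bounded.

[15] N. F. Ramsey, Phys. Rev. **78**, 695 (1950).

[16] Matrix elements of $R^2$ between Efimov states and the continuum were studied by B. Bazak and N. Barnea, arXiv:1310.8582.
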